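\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\dom}{\mathcal D}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\Oe}{\Omega_{\rm ess}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Optimal bounds for non-symmetric perturbations]{Optimal spectral bounds for non-symmetric relatively bounded perturbations}
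\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A10, 47A55, 47A75, 31A05}
\keywords{Perturbation theory, non-self-adjoint operator, spectral gap, eigenvalue sum, subharmonic function, Dirac operator.}

\begin{abstract}
Let $T$ be self-adjoint and let $A$ be a relatively bounded perturbation, not necessarily symmetric or relatively compact. For subharmonic weights $u$, which may change sign, we determine the maximum of $\sum u(\lambda)$ over all $A$ with given relative bounds, where $\lambda$ runs through the discrete eigenvalues of $T+A$. This turns the theorem of Cuenin and Tretter on essential spectral gaps into a Lieb--Thirring type inequality with the optimal range of exponents. It also gives lower bounds, one with sharp constant, that guarantee spectrum without symmetry of $A$. Further, we find the optimal spectral enclosure under an arbitrary family of relative bounds. We apply the results to Dirac--Coulomb operators and to subordinate perturbations.
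\end{abstract}

\maketitle

\section{Introduction}

A non-symmetric perturbation of a self-adjoint operator may create eigenvalues, remove them, or move them much further than its size suggests. For a self-adjoint operator $T$ and a perturbation $A$ with
\begin{equation}\label{ab}
 \|Af\|^2\le a^2\|f\|^2+b^2\|Tf\|^2,\qquad f\in\dom(T)\subset\dom(A),
\end{equation}
and $b<1$, Cuenin and Tretter \cite[Theorem 2.1]{CT} enclosed $\sigma(T+A)$ between two hyperbolas. They showed that a sufficiently wide spectral gap stays open, and that a sufficiently wide essential spectral gap leaves a strip with only discrete spectrum. Philipp \cite[Section 3]{Ph} sharpened the first two statements: $\sigma(T+A)$ lies in the union of the discs $B_t$ with centre $t\in\sigma(T)$ and radius $\sqrt{a^2+b^2t^2}$. Moreno and Winklmeier \cite{MW} extended the results of \cite{CT} to normal operators.

These theorems leave three questions open. How many eigenvalues can lie in an essential gap? Where must there be spectrum if $A$ is not symmetric and the discs overlap? What is the best enclosure if \eqref{ab} holds for many pairs $(a,b)$, as it does in applications? In this paper we address all three. Our main result is the identity
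\begin{equation}\label{intro}
 \max_A\ \sum_k u(\lambda_k)=\tr\widehat u(T),\qquad \widehat u(t):=\max_{B_t}u,
\end{equation}
for subharmonic weights $u$, where the $\lambda_k$ are the discrete eigenvalues of $T+A$. Positive weights bound the number of eigenvalues from above, and weights with a negative part force eigenvalues to exist.

The paper is organized as follows. In Section \ref{sec:main} we state \eqref{intro} precisely, for general radii, and reduce it to an inequality for matrices. We deduce an eigenvalue bound in essential gaps and two lower bounds. Section \ref{sec:matrix} contains the proof of the matrix inequality.

For $T=0$ and radial weights, the matrix inequality follows from Weyl's inequalities \cite{We}. For two discs of equal radius, the closest results are those of Mori \cite{Mo} and Izumi and Mori \cite{IM} on the distance from a projection to the nilpotents. Hansmann \cite{Ha} bounded eigenvalue sums outside the numerical range, which by convexity does not reach into gaps. Our proof adapts the use of non-real roots of a real pencil from the work of Stahl \cite{St} and Hein\"avaara \cite{He} on the BMV conjecture; a related Euclidean comparison of the eigenvalue measure with the Weyl distribution appears in \cite{Lo}. Formula \eqref{flux} below is a form of the commutator identity of Pestov and Uhlmann \cite{PU}, and Lemma \ref{envelope} is a hyperbolic version of the quasi-concave envelope method \cite{CS}.

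In Section \ref{sec:opt} we show that every universal inequality between such eigenvalue sums comes from a subharmonic weight. We also determine the optimal enclosure for a family of pairs $(a,b)$; it can be strictly smaller than the intersection of Philipp's enclosures. Section \ref{sec:appl} contains two applications. Our method needs the centres of the discs to be real, and we do not know whether \eqref{intro} holds for normal $T$.

Throughout, $\cH$ is a separable Hilbert space, $E_T$ is the spectral measure of $T$, and $\sess$ is the Fredholm essential spectrum. Eigenvalues are repeated according to algebraic multiplicity. We write $B(t,\rho):=\{z\in\C:|z-t|\le\rho\}$ and $z=x+\I y$. A disc is called \emph{real} if its centre is real. Integrals over the unit circle $\T$ are normalized.

\section{Perturbation of spectra and eigenvalue sums}\label{sec:main}

A \emph{radius function} for $T$ is a continuous function $r:\sigma(T)\to[0,\infty)$ with $\limsup_{|t|\to\infty}r(t)/|t|<1$; the last condition is void if $T$ is bounded. We call $A$ \emph{$r$-bounded} if
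\[
 \|Af\|\le\|r(T)f\|,\qquad f\in\dom(T)\subset\dom(A).
\]
For $r(t)=\sqrt{a^2+b^2t^2}$ this is \eqref{ab}. We set
\[
 B_t:=B(t,r(t)),\qquad \Omega:=\bigcup_{t\in\sigma(T)}B_t,\qquad \Oe:=\bigcup_{t\in\sess(T)}B_t .
\]
Both unions are closed, since $B_t$ leaves every compact set as $|t|\to\infty$.

\begin{theorem}\label{main}
Let $T$ be self-adjoint, let $r$ be a radius function, and let $A$ be $r$-bounded.
\begin{enumerate}
\item[{\rm i)}] We have $\sigma(T+A)\subset\Omega$, and $\sigma(T+A)\setminus\Oe$ consists of isolated eigenvalues $\lambda_1,\lambda_2,\dots$ of finite algebraic multiplicity.
\item[{\rm ii)}] Let $u:\Omega\to\R$ be continuous, subharmonic in the interior of $\Omega$, and non-negative outside some compact subset of $\Omega\setminus\Oe$. Then
\begin{equation}\label{trace}
 \sum_k u(\lambda_k)\le\tr\widehat u(T),\qquad \widehat u(t):=\max_{B_t}u .
\end{equation}
\item[{\rm iii)}] If the right hand side of \eqref{trace} is finite, then equality holds for some $r$-bounded operator $A$.
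\end{enumerate}
\end{theorem}

Both sides of \eqref{trace} contain only finitely many negative terms, so they are defined in $(-\infty,\infty]$. Part i) is essentially known \cite{CT,Ph,MW}; we include the argument because it is needed for ii).

\begin{proof}
i) There is a contraction $K$ with $A=Kr(T)$ on $\dom(T)$. Let $C\subset\C\setminus\Oe$ be compact. The set of $t\in\sigma(T)$ with $B_t\cap C\ne\emptyset$ is compact and misses $\sess(T)$, so its spectral subspace $\cH_1$ has finite dimension. We decompose $T$, $R:=r(T)$ and $K$ with respect to $\cH=\cH_1\oplus\cH_2$. For $G(z):=R_2(T_2-z)^{-1}$ we have $q:=\sup_{z\in C}\|G(z)\|<1$. Hence $T_2+K_{22}R_2-z$ is invertible for $z\in C$, with Schur complement
\begin{equation}\label{schur}
 S(z)=T_1-z+K_{11}R_1-K_{12}G(z)\big(I+K_{22}G(z)\big)^{-1}K_{21}R_1 .
\end{equation}
By the Frobenius--Schur factorization, $T+A-z$ is Fredholm, and it is invertible if and only if $\det S(z)\ne0$. The factorization is holomorphic in the interior of $C$, so algebraic multiplicities equal the orders of the zeros of $\det S$, see \cite[Chapter XI]{GGK}.

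If $C=\{z\}$ with $z\notin\Omega$, then $\cH_1=\{0\}$ and $z\in\rho(T+A)$. A vertical ray that starts outside $\Oe$ and points away from $\R$ stays outside $\Oe$ and eventually leaves $\Omega$. So every component of $\C\setminus\Oe$ meets $\rho(T+A)$, and \cite[Theorem XVII.2.1]{GGK} gives the claim.

ii) We may assume that the trace is finite. Since $\widehat u$ is continuous, it then vanishes on $\sess(T)$.

First let $\dim\cH<\infty$. On $\Ker R$ the operator $T+A$ equals $T$, and these eigenvalues contribute equally to both sides. After passing to the quotient we may assume $R>0$. For $0<s<1$ the discs $B(t,sr(t))$ lie in the interior of $\Omega$. We apply Proposition \ref{matrix} below to $T+sA$ and let $s\to1$.

In general, let $C_0\subset\C\setminus\Oe$ be a compact set containing $\{u<0\}$, and choose $C$ as in i) with $C_0$ in its interior. Let $\phi_N:\sigma(T)\to\sigma(T)$ be a Borel function with countable range that fixes the discrete eigenvalues, maps $\sess(T)$ into itself, and satisfies $|\phi_N(t)-t|\le1/N$. Then $\phi_N(T_2)$ has an orthonormal basis of eigenvectors. Choose orthogonal projections $P_N$ onto spans of finitely many of them such that $P_N\to I$ strongly in $\cH_2$.

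Let $T_N$ and $K_N$ be the compressions of $\phi_N(T)$ and $K$ to $\cH_1\oplus P_N\cH_2$, and put $H_N:=T_N+K_Nr(T_N)$. Since $\widehat u\ge0$ on $\sigma(T_2)$, the finite-dimensional case gives
\[
 \sum_{\lambda\in\sigma(H_N)}u(\lambda)\le\tr\widehat u(T_N)\le\tr\widehat u(T).
\]
The Schur complement $S_N$ of $H_N$ is \eqref{schur} with $G(z)$ replaced by
\[
 G_N(z):=r(\phi_N(T_2))(\phi_N(T_2)-z)^{-1}P_N .
\]
We have $\|G_N(z)\|\le q$ and $G_N(z)\to G(z)$ strongly. So $\det S_N\to\det S$ boundedly, hence locally uniformly, in the interior of $C$. By Hurwitz' theorem, each $\lambda_k\in C_0$ is the limit of the corresponding number of eigenvalues of $H_N$. For large $N$ all other eigenvalues of $H_N$ lie in $\Omega\setminus C_0$, where $u\ge0$. Thus $\sum_{\lambda_k\in C_0}u(\lambda_k)\le\tr\widehat u(T)$, and we let $C_0$ increase.

iii) Let $t_j$ be the discrete eigenvalues of $T$, with orthonormal eigenvectors $e_j$. Choose $z_j\in B_{t_j}$ with $u(z_j)=\widehat u(t_j)$, and put $A:=\sum_j(z_j-t_j)(\cdot,e_j)e_j$. Then the $\lambda_k$ are the $z_j$ outside $\Oe$, and $u=0$ on $\Oe$.
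\end{proof}

\begin{remark}
Inequality \eqref{trace} would be obvious if the eigenvalues could be assigned one to each disc, but in general they cannot. For example, let $V$ be the nilpotent Jordan block of size $n\ge3$, $T=V+V^*$, $A=-V^*$ and $r=1$. Then $\sigma(T+A)=\{0\}$, whereas $\|T\|>1$.
\end{remark}

The first corollary is a quantitative form of \cite[Theorem 2.1 iii)]{CT}, under the same gap condition. It covers the strip considered there, and also the eigenvalues beside it.

\begin{corollary}\label{gap}
Let \eqref{ab} hold with $a>0$, $b<1$, and let $r(t)=\sqrt{a^2+b^2t^2}$, $t\in\R$. Suppose that $\sess(T)\cap(\alpha,\beta)=\emptyset$ and $r(\alpha)+r(\beta)<\beta-\alpha$. Let $t_j$ be the eigenvalues of $T$ in $(\alpha,\beta)$, and let $\Omega_0:=\bigcup_{t\in\R\setminus(\alpha,\beta)}B_t$. There is a constant $c=c(a,b,\alpha,\beta)$ such that
\begin{equation}\label{LT}
 \sum_k\varphi\big(\dist(\lambda_k,\Omega_0)\big)\le\sum_j\varphi\big(c\,\dist(t_j,\{\alpha,\beta\})\big)
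\end{equation}
for all convex $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$, in particular for $\varphi(s)=s^\gamma$, $\gamma\ge1$.
\end{corollary}

\begin{proof}
Let $p_1\in B_\alpha$, $p_2\in B_\beta$ be the two real points that are symmetric with respect to both circles, and let $\zeta(z):=\log\frac{z-p_1}{p_2-z}$ (principal branch). Then $\re\zeta$ has constant values $\xi$ on $\partial B_\alpha$ and $\xi+\ell$ on $\partial B_\beta$, with $\ell>0$. The branch cuts lie in $\Omega_0$, so
\[
 h:=\sin\frac{\pi(\re\zeta-\xi)}{\ell}\,\cosh\frac{\pi\im\zeta}{\ell}
\]
is positive and harmonic outside $\Omega_0$. Let $d(z):=\dist(z,B_\alpha\cup B_\beta)$ and $W:=\bigcup_{t\in[\alpha,\beta]}B_t$. The sine vanishes to first order on the two circles. After multiplying $h$ by a constant, we therefore have $d\le h\le c'd$ on $W\setminus\Omega_0$.

Since $|z-t|^2-r(t)^2$ is convex in $t$, we have $W\cap\Omega_0=B_\alpha\cup B_\beta$. So the function $u$ that equals $h$ on $W\setminus\Omega_0$ and $0$ on $\Omega_0$ is continuous. It is non-negative and harmonic where it is positive, hence subharmonic in the interior. For $t\in(\alpha,\beta)$ we have $d\le(1+b)\dist(t,\{\alpha,\beta\})$ on $B_t$. Now we apply \eqref{trace} to $\varphi\circ u$.
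\end{proof}

\begin{remark}
If $\sess(T)\subset[\beta,\infty)$ and $\Omega_0:=\bigcup_{t\ge\beta}B_t$, we may use $\dist(z,B_\beta)$ in place of $h$. This gives
\[
 \sum_{\lambda_k\notin\Omega_0}\dist(\lambda_k,B_\beta)^\gamma\le\sum_{t_j<\beta}\big(\beta-t_j+r(t_j)-r(\beta)\big)^\gamma,\qquad\gamma\ge1,
\]
with equality for $A=-r(T)$. For bounded $T$ and $b=0$ this also follows from \cite{Ha}.
\end{remark}

For symmetric $A$, \cite[Theorem 2.1 ii)]{CT} also shows that $T+A$ has spectrum near the end points of a gap of $T$. The next two corollaries guarantee spectrum without symmetry. The first is a local version of Kahan's logarithmic bound for matrices \cite{Kah}, whose examples show that the logarithm is needed.

\begin{corollary}\label{local}
Let $\|A\|\le a$ with $a>0$, let $t_0$ be an eigenvalue of $T$, and let $\ell>0$. Suppose that $E_T\big((t_0-(\ell+2)a,\,t_0+(\ell+2)a)\big)$ has rank $m$ with $6m(\ell+1)\le e^\ell$. Then $T+A$ has an eigenvalue $\lambda$ with $|\re\lambda-t_0|<\ell a$.
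\end{corollary}

\begin{proof}
We may assume $a=1$ and $t_0=0$; note that $\ell>1$. In the strip $|y|\le1$ let
\[
 h(z):=e^{-\ell}(\ell+1-|x|)-e^{-|x|}\cos y .
\]
This function is harmonic for $x\ne0$, and $\partial_xh$ jumps by $2(\cos y-e^{-\ell})>0$ at $x=0$. So $h$ is subharmonic, and $h\ge0$ for $|x|=\ell$. Put $u:=h$ for $|x|\le\ell$ and $u:=\max\{h,0\}$ otherwise. Then $u$ is subharmonic, vanishes for $|x|\ge\ell+1$, and satisfies $u\le(\ell+1)e^{-\ell}$. On the unit disc this bound improves by $e^{-1}\cos1>1/6$. Hence $\tr\widehat u(T)<0$, and \eqref{trace} gives $u(\lambda_k)<0$ for some $k$.
\end{proof}

\begin{corollary}\label{zeta}
Let $T>0$ with $\tr T^{-p}<\infty$, $p>0$, and let $\|Af\|\le b\|Tf\|$ on $\dom(T)$, where $0<b<1$ and $p\arcsin b<\pi/2$. Then
\begin{equation}\label{zetabound}
 \sum_k|\lambda_k|^{-p}\ge\sum_k\re\lambda_k^{-p}\ge\kappa\,\tr T^{-p},\qquad \kappa:=\min_{|\zeta|\le b}\re\,(1+\zeta)^{-p}>0 .
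\end{equation}
\end{corollary}

\begin{proof}
The weight $|z|^{-p}$ in \eqref{trace} shows that the sums converge. For $\rho>0$ put $w_\rho(z):=|z|^{-p}/(1+(\rho/|z|)^{p/2})$. As a function of $\log|z|$, the function $\log w_\rho$ has first derivative at most $-p/2$ and second derivative at least $-p^2/16$. So $w_\rho$ is decreasing and convex in $\log|z|$, and hence subharmonic. The weight $u:=2w_\rho-\re z^{-p}$ is non-negative for $|z|\ge\rho$, and $\widehat u(t)\le2w_\rho((1-b)t)-\kappa t^{-p}$. We apply \eqref{trace}, drop $w_\rho\ge0$ on the left, and let $\rho\to\infty$ using dominated convergence.
\end{proof}

The angle condition is the one familiar from completeness theorems of Keldysh type \cite[Chapter V]{GK}. Corollary \ref{sharp} shows that $\kappa$ is optimal.

\section{Finitely many discs}\label{sec:matrix}

In this section we prove the inequality for matrices that was used above.

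\begin{proposition}\label{matrix}
Let $T=\diag(t_1,\dots,t_n)$ with $t_j\in\R$, let $R=\diag(r_1,\dots,r_n)$ with $r_j\ge0$, and let $\|K\|\le1$. If $u$ is subharmonic near $Z:=\bigcup_jB(t_j,r_j)$, then the eigenvalues $\lambda_k$ of $T+KR$ satisfy
\[
 \sum_{k=1}^nu(\lambda_k)\le\sum_{j=1}^n\max_{B(t_j,r_j)}u .
\]
\end{proposition}

The proof has two parts. We first replace $u$ by a weight whose sublevel sets are unions of real discs. We then sweep the eigenvalues to a signed measure that gives enough mass to every such union.

\begin{lemma}\label{envelope}
Let $u$ be continuous and subharmonic on $\C$, with $u(\bar z)=u(z)$ and $u(z)\to\infty$ as $|z|\to\infty$. Put
\[
 v(z):=\min_{t\in\R}\ \max_{B(t,|z-t|)}u .
\]
Then $v$ is continuous and subharmonic, $v(\bar z)=v(z)\ge u(z)$, and $\max_Bv=\max_Bu$ for every closed real disc $B$. Every set $\{v<c\}$ is a union of open real discs.
\end{lemma}

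\begin{proof}
The value $v(z)$ is the minimum of $\max_Bu$ over all closed real discs $B\ni z$. This gives all claims except subharmonicity, and shows that $v=u$ on $\R$.

If $v$ is not subharmonic, there are a point $z_0=x_0+\I y_0$ and a $C^2$ function $\phi\ge v$ near $z_0$ with $\phi(z_0)=v(z_0)=:c$ and $\Delta\phi(z_0)<0$. Then $u(z_0)<c$, because $u-\phi$ cannot have a local maximum at $z_0$. So we may assume $y_0>0$. We use the hyperbolic metric of the upper half-plane, in which boundaries of real discs are geodesics.

\emph{Step 1: $v\ge c$ near $z_0$ on some geodesic through $z_0$.}
Let $I_\pm$ be the set of $t\in\R$ for which $B(t,|z_0-t|)$ contains a point $w_\pm$ with $u(w_\pm)\ge c$ and $\pm(\re w_\pm-x_0)\ge0$. These sets are closed and non-empty, and they cover $\R$. So they have a common point $t$; let $B:=B(t,|z_0-t|)$.

If $\re w_\pm=x_0$, then $w_\pm$ lies strictly between $z_0$ and $\bar z_0$, hence in the interior of the disc realizing $v(z_0)$. The maximum principle would then give $u(z_0)=c$. Thus $\re w_-<x_0<\re w_+$.

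Let $z\in\partial B$ be close to $z_0$, and let $B'$ be a real disc containing $z$. The defining functions $|w-t|^2-\rho^2$ of $B'$ and $B$ differ by an affine function of $\re w$. This difference is non-positive at $z$, hence at $w_+$ or at $w_-$. So $B'$ contains one of these points, and $v(z)\ge c$.

\emph{Step 2: a mean value inequality.}
Let $D$ be the closed hyperbolic disc of radius $\eps$ about $z_0$, and let $c_+:=\max_Dv$, $c_-:=\min_Dv$. We claim that $2c\le c_++c_-$.

The map $z\mapsto(x,p):=(x,|z|^2)$ takes the closed upper half-plane onto $\{p\ge x^2\}$. It takes geodesics to straight lines, and real discs to the parts below non-vertical lines. The images of $D$ and of $\{v>c_+\}$ are therefore disjoint convex sets. The second contains all points of $\{p\ge x^2\}$ with large $p$, so a separating line is not vertical and lies below it. This gives a real disc $B_+\supset D$ on which $u\le c_+$. By the definition of $v$, there is also a real disc $B_-$ meeting $D$ on which $u\le c_-$.

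Write $B_\pm=B(t_\pm,\rho_\pm)$ and $q_\pm(z):=(|z-t_\pm|^2-\rho_\pm^2)/\rho_\pm$. Then $q_\pm(z)/(2y)$ is the hyperbolic sine of the signed distance from $z$ to $\partial B_\pm$. Hence $z_0$ lies in the real disc $B_0:=\{q_++q_-\le0\}$. After a real affine change of variable, $B_0$ is the unit disc. Write $q_\pm=\alpha_\pm|z|^2-2\beta_\pm x+\gamma_\pm$, where $\alpha_\pm>0$ and $\beta_\pm^2-\alpha_\pm\gamma_\pm=1$. Comparing coefficients gives $\beta_+=-\beta_-$ and $\gamma_\pm=-\alpha_\mp$. Therefore
\[
 |z|^2q_\pm(1/\bar z)=-q_\mp(z).
\]
So the compact set $L:=\{q_+\le0\le q_-\}$ omits $0$ and is invariant under $z\mapsto1/\bar z$. For $z\in\partial L$, both $z$ and $1/\bar z$ lie in $B_+$, and one of them lies in $B_-$. The maximum principle gives $u(z)+u(1/\bar z)\le c_++c_-$ on $L$. Thus $2u\le c_++c_-$ on $L\cap\partial B_0$. The rest of $\partial B_0$ lies in $B_-$. Hence $2c\le2\max_{B_0}u\le c_++c_-$.

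\emph{Step 3.}
Let $Q$ be the Hessian of $\phi$ in geodesic normal coordinates at $z_0$, so that $\tr Q=y_0^2\Delta\phi(z_0)<0$. By Step 1 there is a unit vector $e\perp\nabla\phi(z_0)$ with $(Qe,e)\ge0$. By Step 2,
\[
 0\le\max_D\phi+\min_D\phi-2c .
\]
If $\nabla\phi(z_0)\ne0$, the right hand side is $\eps^2(Qe^\perp,e^\perp)+o(\eps^2)$. If $\nabla\phi(z_0)=0$, it is $\frac12\eps^2\tr Q+o(\eps^2)$, since $Q$ has one non-negative and one negative eigenvalue. In both cases $\tr Q\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{matrix}]
\emph{Step 1: reductions.}
By mollification we may assume that $u$ is continuous near the closure of a bounded open set $O\supset Z$. The complement of $Z$ is connected. So Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra} gives a polynomial $P$ with $|P|<1$ on $Z$ and $|P|>1$ outside $O$. For large $N$ we replace $u$ by $\max\{u,N\log|P|\}$ in $O$ and by $N\log|P|$ outside $O$; this does not change $u$ on $Z$. Next we replace $u(z)$ by $\max\{u(z),u(\bar z)\}$, which does not change its maxima over real discs. It now suffices to prove the claim for the function $v$ of Lemma \ref{envelope}.

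We may replace $T$ and $R$ by $T\oplus0$ and $R\oplus0$ in $\C^{2n}$, and $K$ by a unitary matrix with upper left block $K$. This adds $nv(0)$ to both sides. So we may assume that $K$ is unitary. Both sides are continuous in the data, so we may also assume that the $t_j$ are distinct and that $r_j>0$.

Finally, we may assume that $T+KR$ has no real eigenvalue. Indeed, if $KRf=(x-T)f$ with $x\in\R$ and $f\ne0$, then $\|Rf\|=\|(x-T)f\|$. So the line $\C f$ determines at most two values of $x$, and then $K$ lies in a coset of $U(n-1)$. These matrices $K$ form a semialgebraic set of dimension at most $2n-2+(n-1)^2<n^2$, whose complement is dense in $U(n)$.

\emph{Step 2: a real polynomial.}
With the Hermitian matrix $Y:=KTK^*+KR+RK^*$, put
\begin{align*}
 M(t,\varrho)&:=t-Y+(R^2-\varrho)(t-T)^{-1},\\
 F(t,s)&:=\det\big((t-T)M(t,t^2-s)\big)=\det\big(s-t(T+Y)+TY+R^2\big).
\end{align*}
Since $M$ is Hermitian for real arguments, $F$ has real coefficients. Multiplying out shows that
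\[
 M(z,0)=\big(K(z-T)-R\big)(z-T)^{-1}\big((z-T)K^*-R\big).
\]
As $T+RK$ is similar to $T+KR$, it follows that
\begin{equation}\label{foci}
 F(z,z^2)=\prod_{k=1}^n(z-\lambda_k)(z-\bar\lambda_k).
\end{equation}

Let $\varrho:\R\to\R$ be continuous with $\varrho(t)=O(|t|)$ at infinity. Suppose that $F(t,t^2-\varrho(t))$ has finitely many real zeros, none of them equal to a $t_j$. We claim that, summing over these zeros,
\begin{equation}\label{count}
 \sum_t\dim\Ker M(t,\varrho(t))\ge2k,\qquad k:=\#\{j:\varrho(t_j)>r_j^2\}.
\end{equation}
To see this, follow the number of positive eigenvalues of $M(t,\varrho(t))$. It is $0$ near $-\infty$ and $n$ near $+\infty$. At a zero it changes by at most the dimension of the kernel. Since $t_j$ is not a zero, we have $\varrho(t_j)\ne r_j^2$, and the matrix obtained by deleting row and column $j$ is invertible at $t_j$. So the pole of the $j$-th diagonal entry changes the number by $\operatorname{sgn}(r_j^2-\varrho(t_j))$. The poles contribute $n-2k$ in total, which proves \eqref{count}.

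For real $x,p$ we also have
\[
 M(w,w^2-2wx+p)=2x-T-Y-(T^2-2xT+p-R^2)(w-T)^{-1}.
\]
If $T^2-2xT+p>R^2$, this matrix has definite imaginary part for $w\notin\R$. Hence
\begin{equation}\label{realroots}
 T^2-2xT+p>R^2\quad\Longrightarrow\quad w\mapsto F(w,2wx-p)\text{ has only real zeros.}
\end{equation}

\emph{Step 3: reflection of the zeros and smoothing.}
For all but finitely many $x$ we can write $F(w,2wx-p)=l(x)\prod_{i=1}^n(w-\eta_i)$ with $l(x)=\det(2x-T-Y)\ne0$. For $\im w\ge0$ define
\[
 E(x,p,w):=\log|l(x)|+\sum_{i=1}^n\log\big(w-\re\eta_i+\I|\im\eta_i|\big),
\]
with arguments in $[0,\pi]$. This function has the following properties.
\begin{enumerate}
\item[(a)] $\re E\ge\log|F(w,2wx-p)|$, with equality if $w$ is real or if all $\eta_i$ are real.
\item[(b)] $0\le\im E\le n\pi$, and $\im E(x,p,\tau+\I y)\to n\pi/2$ as $y\to\infty$. On the real axis $\im E$ is non-increasing in $w$, and it drops by $\pi$ at each real $\eta_i$, counted with multiplicity.
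\item[(c)] $w\mapsto E(\cdot,\cdot,w)$ is continuous with values in $L^1_{\rm loc}(\R^2)$, and of size $O(\log(2+|w|))$ there.
\end{enumerate}
Only (c) needs proof. By Jensen's formula, $|l(x)|\prod_i\max\{1,|\eta_i|\}$ is locally bounded in $(x,p)$; this bounds $\re E$ from above. Since $\pm F(w,2wx-p)$ is monic in $p$, (a) bounds the negative part of $\re E$ in $L^2_{\rm loc}$, uniformly in $w$. Continuity then follows from convergence almost everywhere.

For $g=(g_1,g_2,g_3)\in\R^3$ put
\begin{gather*}
 F_g(t,s):=F\big(t+g_3,\,s+2g_1(t+g_3)-g_2\big),\\
 (x',p',w'):=(x+g_1,\,p+2g_3x+g_2,\,w+g_3).
\end{gather*}
Then $F_g(w,2wx-p)=F(w',2w'x'-p')$. Fix $\delta>0$. Let $m$ be a smooth probability density supported in a small ball about $0$, whose radius will depend only on $\delta$, $T$, $R$ and $K$. Define
\[
 \mathcal E(x,p,w):=\int E(x',p',w')\,m(g)\,dg .
\]
If we use $(x',p',\re w')$ as integration variables, all derivatives in $x$, $p$ and $\re w$ fall on $m$. Since $\mathcal E$ is holomorphic in $w$, (c) shows that it is smooth up to $\im w=0$, and that $\mathcal E_x$ and $\mathcal E_p$ are $O(\log(2+|w|))$.

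By (a), for real $w$ the function $\re\mathcal E$ depends on $(x,p)$ only through $2wx-p$. Thus $\mathcal E_x+2w\mathcal E_p$ is purely imaginary for real $w$. By reflection and Liouville's theorem it equals $\I(k_0+k_1w)$, with real $k_0,k_1$ depending on $(x,p)$. At $w=\I y$ its real part is $-k_1y=\re\mathcal E_x-2y\im\mathcal E_p$. By (b) and dominated convergence, $\im\mathcal E_p\to0$ as $y\to\infty$. So $k_1=0$, that is,
\begin{equation}\label{transport}
 \mathcal E_x+2w\,\mathcal E_p=\I k_0(x,p).
\end{equation}

\emph{Step 4: a signed measure.}
For $y\ge0$ define real functions $\Phi,\Psi$ by $\Phi(z)+\I\Psi(z):=\mathcal E(x,|z|^2,z)$, and put $\Phi(\bar z):=\Phi(z)$. Since $2zx-|z|^2=z^2$, property (a) gives
\[
 \Phi(z)\ge\Phi_0(z):=\int\log|F_g(z,z^2)|\,m(g)\,dg .
\]
By \eqref{realroots}, equality holds for large $|z|$.

Put $\mu:=\Delta\Phi/(2\pi)$ and $\nu:=\Delta\Phi_0/(2\pi)$. The measure $\nu$ is the average of the zero counting measures of the monic polynomials $F_g(z,z^2)$ of degree $2n$. The distribution $\mu$ is a signed measure of compact support, with a bounded density in the plane and a continuous density on $\R$. Since $\Phi-\Phi_0\ge0$ has compact support, testing with $1$ and with mollifications of $v$ gives
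\begin{equation}\label{sweep}
 \mu(\C)=2n,\qquad\int v\,d\nu\le\int v\,d\mu .
\end{equation}

By \eqref{transport}, $2\partial_{\bar z}(\Phi+\I\Psi)=\I k_0$, that is, $\Phi_x\,dy-\Phi_y\,dx=d\Psi-k_0\,dx$. Along a circle with real centre $\tau$ we have $d|z|^2=2\tau\,dx$, so \eqref{transport} also gives $k_0\,dx=d\im\mathcal E(x,|z|^2,\tau)$. On the upper half of such a circle we therefore have
\begin{equation}\label{flux}
 \Phi_x\,dy-\Phi_y\,dx=-d\Theta(z,\tau),\qquad\Theta(z,\tau):=\im\mathcal E(x,|z|^2,\tau)-\Psi(z).
\end{equation}
Note that $\Theta(x,x)=0$ for real $x$.

\emph{Step 5: the mass of a union of discs.}
Let $U$ be a finite union of open real discs. We claim that
\begin{equation}\label{hall}
 \mu(U)\ge2\,\#\{j:B(t_j,r_j+\delta)\subset U\}.
\end{equation}
The upper boundary of a component $U'$ of $U$ consists of circular arcs. Let $z_0,\dots,z_d$ be their end points from left to right, and let $\tau_i$ be the centre of the arc from $z_{i-1}$ to $z_i$. The points $z_0$ and $z_d$ are real. Since $U$ has the form $\{|z|^2<\max_i(2\tau_ix-s_i)\}$ and the maximum is convex in $x$, the centres increase:
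\[
 \tau_0:=z_0<\tau_1<\dots<\tau_d<\tau_{d+1}:=z_d .
\]
Green's formula, the symmetry of $\Phi$ and \eqref{flux} give
\begin{equation}\label{vertices}
\begin{split}
 \pi\mu(U')&=\sum_{i=1}^d\big(\Theta(z_i,\tau_i)-\Theta(z_{i-1},\tau_i)\big)\\
 &=\sum_{i=0}^d\big(\Theta(z_i,\tau_i)-\Theta(z_i,\tau_{i+1})\big).
\end{split}
\end{equation}

In each component put $s(t):=2t\re z_i-|z_i|^2$ for $t\in[\tau_i,\tau_{i+1}]$, and put $s(t):=t^2$ for $t\in\R\setminus U$. Then $s$ is continuous, and $t^2-s(t)\ge\dist(t,\C\setminus U)^2$ because $z_i\notin U$. By \eqref{foci} and Step 1, $F_g(t,t^2)$ has no real zeros for small $g$. For almost every $g$, the piecewise polynomial $F_g(t,s(t))$ does not vanish at the points $\tau_i$ and $t_j-g_3$. Let $N_g$ be the number of its real zeros, with multiplicity. By (b) and \eqref{vertices},
\[
 \mu(U)\ge\int N_g\,m(g)\,dg .
\]

We apply \eqref{count} with $\varrho(t):=t^2-s(t-g_3)-2g_1t+g_2$, for which $F(t,t^2-\varrho(t))=F_g(t-g_3,s(t-g_3))$. The multiplicity of a zero is at least the dimension of the corresponding kernel. If $B(t_j,r_j+\delta)\subset U$, then
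\[
 \varrho(t_j)\ge(r_j+\delta-|g_3|)^2+2(g_3-g_1)t_j-g_3^2+g_2>r_j^2
\]
for small $g$, independently of $U$. This proves \eqref{hall}.

\emph{Step 6: conclusion.}
Let $c_j:=\max_{B(t_j,r_j+\delta)}v$. Exhausting $\{v<c\}$ by finite unions of real discs, we obtain $\mu(\{v<c\})\ge2\,\#\{j:c_j<c\}$. For large $c^*$, Fubini's theorem gives
\[
 \int(c^*-v)\,d\mu=\int_{-\infty}^{c^*}\mu(\{v<c\})\,dc\ge2\sum_{j=1}^n(c^*-c_j).
\]
With \eqref{sweep} we get $\int v\,d\nu\le2\sum_jc_j$. As the support of $m$ shrinks to $0$, the left hand side tends to $2\sum_kv(\lambda_k)$ by \eqref{foci}. Finally we let $\delta\to0$.
\end{proof}

\section{Optimal weights and families of relative bounds}\label{sec:opt}

Theorem \ref{main} iii) shows that the right hand side of \eqref{trace} is optimal for each subharmonic weight. We now show that other weights give nothing more. The proof combines analytic discs with Voiculescu's almost commuting unitary matrices \cite{Vo}.

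\begin{theorem}\label{converse}
Let $r(t)=\sqrt{a^2+b^2t^2}$, $b<1$, be positive on an interval $J$, and let $G$ be the union of the open discs $B_t^\circ$, $t\in J$. For continuous real functions $c$ on $J$ and $w$ on $\bigcup_{t\in J}B_t$ the following are equivalent.
\begin{enumerate}
\item[{\rm i)}] $\sum_kw(\lambda_k)\le\tr c(T)$ for all Hermitian matrices $T$ with $\sigma(T)\subset J$ and all $r$-bounded $A$.
\item[{\rm ii)}] There is a subharmonic function $u\ge w$ on $G$ with $u\le c(t)$ on $B_t^\circ$ for all $t\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
If ii) holds, we apply Proposition \ref{matrix} to $T+sA$, $s<1$, and let $s\to1$ using the continuity of $w$.

Assume i). The function $\phi(z):=\inf\{c(t):t\in J,\ z\in B_t^\circ\}$ is upper semicontinuous on $G$. By Poletsky's theorem \cite{Po}, see also \cite{BS}, its largest subharmonic minorant (possibly $\equiv-\infty$) is $u(z)=\inf_\psi\int_\T\phi\circ\psi$. Here $\psi$ runs through the functions holomorphic near the closed unit disc that map it into $G$ and satisfy $\psi(0)=z$. By Fatou's lemma, polynomials suffice. So we fix a polynomial $\psi(\zeta)=\sum_i\psi_i\zeta^i$ of this kind and $\gamma>\int_\T\phi\circ\psi$, and we must show that $w(z)\le\gamma$.

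Let $\chi:\T\to[0,1]$ be continuous, equal to $0$ near $1$, and equal to $1$ outside a short arc. Then $h(\omega,\zeta):=\psi(\chi(\omega)\zeta)$ satisfies $\int_{\T^2}\phi\circ h<\gamma$ if the arc is short enough. Let $(t_i)$ be dense in $J$, and let $O_i:=h^{-1}(B_{t_i}^\circ)$. By compactness and monotone convergence there is a finite Borel partition of $\T^2$ into sets $\Delta_i\subset O_i$ with $\sum_ic(t_i)|\Delta_i|<\gamma$. Choose a partition of unity $(\theta_i)$ subordinate to these $O_i$, with $\theta_i=1$ on a compact subset of $\Delta_i$ of nearly full measure. Since $|z-t|^2-r(t)^2$ is convex in $t$, the continuous function $\tau:=\sum_i\theta_it_i$ satisfies
\[
 |h-\tau|<r(\tau),\qquad\int_{\T^2}c\circ\tau<\gamma .
\]

Let $U_N:=\diag(e^{2\pi\I j/N})_{j=0}^{N-1}$, and let $V_N$ be the cyclic shift in $\C^N$. Their commutator tends to $0$ in norm. So $\omega\mapsto(U_N)$, $\zeta\mapsto(V_N)$ defines a $*$-homomorphism from $C(\T^2)$ to the bounded matrix sequences modulo null sequences. If $(X_N)$ represents a function, then $N^{-1}\tr X_N$ tends to its integral, as one checks on monomials.

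The matrices $H_N:=\sum_i\psi_i\chi(U_N)^iV_N^i$ represent $h$. Since $\chi=0$ near $1$, they are triangular for large $N$, with all diagonal entries equal to $z$. Let $\tau$ be represented by Hermitian matrices $T_N$ with spectrum in the interval $\tau(\T^2)$. Then
\[
 \limsup_{N\to\infty}\|(H_N-T_N)r(T_N)^{-1}\|\le\max\frac{|h-\tau|}{r(\tau)}<1 .
\]
So i) gives $w(z)\le N^{-1}\tr c(T_N)$ for large $N$, and the right hand side tends to $\int c\circ\tau<\gamma$.
\end{proof}

\begin{corollary}\label{sharp}
\begin{enumerate}
\item[{\rm i)}] For $\varphi(s)=s^\gamma$ with $0<\gamma<1$, there is no constant $c$ such that \eqref{LT} holds for all $T$ and $A$ as in Corollary \ref{gap}.
\item[{\rm ii)}] The best constant in the inequality $\sum_k|\lambda_k|^{-p}\ge\kappa'\tr T^{-p}$, for all $T>0$ and all $A$ with $\|Af\|\le b\|Tf\|$, is $\kappa'=\kappa$ from \eqref{zetabound} if $p\arcsin b<\pi/2$, and $\kappa'=0$ otherwise.
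\end{enumerate}
\end{corollary}

\begin{proof}
i) Otherwise Theorem \ref{converse} with $J=\R$ gives a subharmonic function $u\ge\dist(\cdot,\Omega_0)^\gamma$ near $\alpha':=\alpha+r(\alpha)$ that is bounded above and non-positive in $B_\alpha^\circ$. Comparison with harmonic measure gives $u(\alpha'+x)=O(x)$ as $x\searrow0$. This contradicts $u(\alpha'+x)\ge x^\gamma$.

ii) Let $\kappa'>0$ be admissible. We apply Theorem \ref{converse} with $J=(0,\infty)$, $w=-|z|^{-p}$ and $c=-\kappa't^{-p}$, and take the largest possible $u$. It inherits homogeneity and symmetry from the data. So $u=-|z|^{-p}k(\arg z)$, where $k$ is even, $k\le1$, and $k''+p^2k\le0$ in the sense of distributions. Hence $k(\vartheta)\le\cos p\vartheta$ for $p|\vartheta|<\pi/2$. Since $u\le-\kappa'$ on $B_1^\circ$, we obtain $\kappa'\le\re\,(1+\zeta)^{-p}$ whenever $|\zeta|<b$ and $p|\arg(1+\zeta)|<\pi/2$. Both claims follow.
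\end{proof}

We turn to perturbations that satisfy several inequalities \eqref{ab}. In \cite[Section 5]{CT} and \cite[Section 3]{Ph} the enclosures for the single pairs are intersected. The optimal enclosure uses harmonic means instead, and pairs with $b\ge1$ contribute too.

\begin{theorem}\label{family}
Let $T$ be self-adjoint. Let $\mathcal P$ be a set of pairs $(a,b)$ with $a>0$, $b\ge0$, at least one of which has $b<1$, and let $\mathcal A$ be the set of all $A$ that satisfy \eqref{ab} for every pair in $\mathcal P$. Let $\mathcal R$ be the set of all radius functions $r$ of the form
\[
 \frac1{r(t)^2}=\sum_{i=1}^m\frac{\theta_i}{a_i^2+b_i^2t^2},\qquad(a_i,b_i)\in\mathcal P,\quad\theta_i>0,\quad\sum_{i=1}^m\theta_i=1 .
\]
\begin{enumerate}
\item[{\rm i)}] Every $A\in\mathcal A$ is $r$-bounded for every $r\in\mathcal R$. So Theorem \ref{main} applies with each such $r$, and
\[
 \sigma(T+A)\subset\Omega_{\mathcal P}:=\bigcap_{r\in\mathcal R}\ \bigcup_{t\in\sigma(T)}B(t,r(t)).
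\]
\item[{\rm ii)}] For every $z\in\Omega_{\mathcal P}\setminus\sigma(T)$ and every $s>1$ there is an $A\in\mathcal A$ of rank one such that $z$ is an eigenvalue of $T+sA$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Let $r_i(t)^2:=a_i^2+b_i^2t^2$. For $f\in\dom(T)$ put $f_i:=(r^2/r_i^2)(T)f\in\dom(T)$. Then $f=\sum_i\theta_if_i$, and by convexity
\[
 \|Af\|^2\le\sum_i\theta_i\|Af_i\|^2\le\sum_i\theta_i\|(r^2/r_i)(T)f\|^2=\|r(T)f\|^2 .
\]

ii) Let $\Sigma$ be the closure of $\sigma(T)$ in $\R\cup\{\infty\}$. The functions $k_{a,b}(t):=|t-z|^2/(a^2+b^2t^2)$ are continuous from $\Sigma$ to $(0,\infty]$. No convex combination of them has infimum $>1$, since it would define an $r\in\mathcal R$ whose discs miss $z$. Take finitely many pairs and $\eps>0$. By the separation theorem there is a finitely supported probability measure on $\sigma(T)$ for which the corresponding functions have integrals $\le1+\eps$. By weak compactness and lower semicontinuity there is a probability measure $\mu$ on $\Sigma$ with $\int k_{a,b}\,d\mu\le1$ for all $(a,b)\in\mathcal P$.

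We partition $\Sigma$ into countably many non-empty Borel sets $\Delta_l$ with open neighbourhoods $I_l$ such that $k_{a,b}(t')\le s^2k_{a,b}(t)$ for $t\in\Delta_l$, $t'\in I_l$ and all $(a,b)$. This is possible if $\{0\}$ and $\{\infty\}$ are taken as separate parts and $t'/t$ is close to $1$ on the others. Choose unit vectors $e_l\in E_T(I_l\cap\R)\cH$. The probability measure $\sum_l\mu(\Delta_l)(E_T(\cdot)e_l,e_l)$ is absolutely continuous with respect to $E_T$, so it is the spectral measure of a unit vector $e$. Then $\|k_{a,b}(T)^{1/2}e\|\le s$ for all pairs. By the Cauchy--Schwarz inequality,
\[
 Af:=-s^{-1}\big((T-z)f,e\big)\,e
\]
defines an element of $\mathcal A$, and $(T+sA-z)(T-z)^{-1}e=0$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Dirac--Coulomb operators with complex potentials}
Let $H_0$ be the free Dirac operator of mass $m>0$ in $L^2(\R^3,\C^4)$, and let $T:=H_0-\nu/|x|$ with $0<\nu<1/2$. Then $(-m,m)$ is an essential spectral gap of $T$. For each principal quantum number $N$ it contains $2N^2$ eigenvalues, at distance $O(N^{-2})$ from $m$, see \cite[Section 7.4]{Th}.

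Let $V$ be a measurable matrix potential, not necessarily Hermitian or decaying, with $\|V(x)\|^2\le C_1^2+C_2^2|x|^{-2}$ and $C_1>0$. Hardy's inequality gives
\[
 \||x|^{-1}f\|\le2\|H_0f\|\le2\|Tf\|+2\nu\||x|^{-1}f\| .
\]
So \eqref{ab} holds with $a=C_1$ and $b=2C_2/(1-2\nu)$. Assume that $a^2+b^2m^2<m^2$. By Corollary \ref{gap} with $\varphi(s)=(s-\eps)_+$, the number of eigenvalues of $T+V$ at distance at least $2\eps$ from $\Oe$ is at most
\[
 \frac1\eps\sum_N2N^2\big(CN^{-2}-\eps\big)_+=O(\eps^{-3/2}),\qquad\eps\to0,
\]
with $C$ depending only on $m,\nu,C_1,C_2$. This is the order of accumulation for $T$ itself.

\subsection{Subordinate perturbations}
Let $\{\alpha,1\}\subset\sigma(T)\subset[0,\alpha]\cup[1,\infty)$ with $0<\alpha<1$, and suppose that $\|Af\|^2\le c^2\|f\|\,\|Tf\|$. This is equivalent to \eqref{ab} for all pairs $a^2=c^2\tau/2$, $b^2=c^2/(2\tau)$ with $\tau>0$. Since
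\[
 \min_{\tau>0}\big(\sqrt\tau+\sqrt{\tau+1/\tau}\,\big)=3^{3/4},
\]
the gap condition of \cite{CT,Ph} for $(\alpha,1)$ fails for every one of these pairs as soon as $c\ge\sqrt2\cdot3^{-3/4}=0.620\ldots$

In Theorem \ref{family} we give weight $\sqrt\alpha$ to $\tau=\alpha$ and weight $1-\sqrt\alpha$ to $\tau=1$. Then $r(t)\le c\alpha^{1/4}$ on $[0,\alpha]$, and $r(t)\le ct(1-\sqrt\alpha)^{-1/2}$ on $[1,\infty)$. Hence the strip
\[
 \alpha+c\,\alpha^{1/4}<\re z<1-c\,(1-\sqrt\alpha)^{-1/2}
\]
contains no spectrum of $T+sA$ for $s\in[0,1]$. For every $c<1$ it is non-empty if $\alpha$ is small.

\end{document}
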